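\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\TSAT}{\textsf{3SAT}}
\newcommand{\F}{\mathcal{F}}

\title{Recognizing pseudocircular drawings is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An \emph{arrangement of pseudocircles} is a family of simple closed curves any two of which are disjoint or cross in exactly two points.
A simple drawing of a graph is \emph{pseudocircular} if its edges can be prolonged to the curves of such an arrangement.
For the analogous notion with pseudolines, Arroyo, Bensmail, and Richter found the forbidden subdrawings and a polynomial-time recognition algorithm.
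Arroyo, Richter, and Sunohara asked for a corresponding characterization for pseudocircles.
We show that recognizing pseudocircular drawings is \NP-complete.
This holds even for drawings of perfect matchings with at most $21$ crossings per edge.
Hence, unless $\NP=\coNP$, no family of efficiently verifiable obstructions characterizes these drawings.
\end{abstract}

\section{Introduction}

In a \emph{simple drawing} of a graph, vertices are distinct points, edges are simple arcs passing through no vertex, and two edges meet at most once, in a common endpoint or in a proper crossing.
A standard way of imposing geometric structure on such a drawing is to ask that its edges lie on curves that behave like lines or like circles.
An \emph{arrangement of pseudolines} is a family of simple curves, unbounded in both directions, any two of which meet exactly once and cross there.
An \emph{arrangement of pseudocircles} is a family of simple closed curves any two of which are disjoint or meet in exactly two points and cross in both.
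A simple drawing is \emph{pseudolinear} or \emph{pseudocircular} if its edges can be prolonged, each to its own curve, to an arrangement of the first or the second kind.

This paper is about recognizing pseudocircular drawings.
For pseudolinear drawings the recognition problem is well understood.
Arroyo, Bensmail, and Richter~\cite{ABR} determined the minimal obstructions and gave a polynomial-time algorithm that finds either an obstruction or the pseudolines.

Much less is known for pseudocircles.
Answering a question of Aichholzer and of Pilz, Arroyo, Richter, and Sunohara~\cite{ARS} found a simple drawing of $K_{10}$ that is not pseudocircular.
Their tool is a configuration that they call a coherent spiral.
They asked whether the sets of arcs that extend to an arrangement of pseudocircles can be characterized in analogy with the pseudolinear case~\cite[Question~2]{ARS}, and remarked that spirals explain all non-extendable examples known to them.
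On the algorithmic side, Arroyo, Klute, Parada, Seidel, Vogtenhuber, and Wiedera~\cite{AKPSVW} solved the case of one arc: if all other curves are already closed, one can decide in polynomial time whether the last arc can be closed as well.
To our knowledge, the complexity of the general problem has remained open.

We prove that recognizing pseudocircular drawings is \NP-complete, even for drawings of perfect matchings, that is, for arrangements of pseudosegments (Section~\ref{sec:hard}).
The problem stays hard when the number of crossings per edge is bounded by a constant (Section~\ref{sec:few}).
Thus, unless $\NP=\coNP$, the question of~\cite{ARS} has a negative answer in the following sense.
The pseudocircular drawings are not characterized by any polynomial-time recognizable family of forbidden subdrawings, nor by any other obstructions of polynomial size that can be checked in polynomial time.

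Our main idea comes from the proof in~\cite{AKPSVW} that inserting one edge into a simple drawing is \NP-hard.
There, the new edge has to pass a sequence of barriers.
Passing a barrier spends its permitted crossing with some edge, and that edge becomes a wall everywhere else.
We apply this to pairs of unknown curves.
The end of an arc is enclosed in a small region, and it can get out only by spending its crossings with a neighboring curve, which is then blocked in its own attempt to get out.
Two further ingredients are needed: a clause gadget in which two enclosed ends obstruct each other, and a layout in which all curves can be closed simultaneously.

\paragraph{More related work.}
Extension questions for arrangements go back to Levi's Enlargement Lemma~\cite{Levi}, which adds a pseudoline through two prescribed points.
Snoeyink and Hershberger~\cite{SH} proved a version for pseudocircles and three points, and Kyn\v{c}l and Soukup~\cite{KS} proved one for monotone pseudosegments.
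Arroyo, Derka, and Parada~\cite{ADP} showed that inserting a prescribed set of edges into a simple drawing is \NP-complete.
Like them, we arrange our gadgets along the spine of a two-page book drawing.

Two neighboring classes of drawings have been studied.
A drawing is \emph{separable} if each edge can be closed to a curve that meets every other edge at most once.
Aichholzer, Orthaber, and Vogtenhuber~\cite{AOV} proved that recognizing these drawings is \NP-complete.
In that problem the curves of different edges are chosen independently, whereas all our constraints are between two of the curves.
\emph{Pseudospherical} drawings satisfy both kinds of conditions, with every two curves crossing.
For complete graphs they can be recognized in polynomial time~\cite{ARS}.

\paragraph{Outline.}
In Section~\ref{sec:hard} we first encode a formula by arcs that may cross twice, and then turn these arcs into a simple drawing.
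In Section~\ref{sec:few} we apply the reduction to planar formulas in order to bound the number of crossings per edge.
Section~\ref{sec:conclusions} lists open problems.

\section{Recognizing pseudocircular drawings is hard}
\label{sec:hard}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
Deciding whether a given simple drawing of a graph $G$ is pseudocircular is \NP-complete, even if $G$ is a perfect matching.
\end{theorem}

All curves are piecewise linear up to homeomorphism.
We work on the sphere, which makes no difference for the problem.
A drawing is given by its planarization, together with the position of its components in each other's faces.
An arrangement of $n$ pseudocircles has such a description of size $O(n^2)$.
With the vertices and edges marked on it, it can be compared with the input in polynomial time, so the problem is in \NP.

For the hardness we reduce from \TSAT.
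Call a formula \emph{normal} if every clause has two or three literals, on distinct variables, and every variable occurs exactly twice positively and once negatively.
The following preprocessing is standard~\cite{DJPSY,Tovey}.

\begin{lemma}\label{lem:normal}
Every \TSAT-formula can be transformed in polynomial time into an equisatisfiable normal formula of linear size.
The transformation preserves planarity of the variable--clause incidence graph.
\end{lemma}
\begin{proof}
Repeatedly delete clauses containing a variable that occurs only once, and write the literal of each remaining unit clause twice.
Replace the $k\ge2$ occurrences of each variable by new variables $x_1,\dots,x_k$, and add the clauses $\neg x_i\lor x_{i+1}$, with indices modulo $k$.
In the planar case, number the occurrences in their cyclic order around the variable.
The new clauses force $x_1,\dots,x_k$ to be equal.
Each $x_i$ occurs three times and with both signs, and we negate it if two of its occurrences are negative.
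\end{proof}

An \emph{extension} of a family of arcs is an arrangement of pseudocircles consisting of one curve $\Phi_a\supset a$ for each arc $a$.
We write $a'=\Phi_a\setminus a$ for the added part.
It joins the two endpoints of $a$ and is disjoint from $a$.
Our walls come from the following fact.

\begin{observation}\label{obs:wall}
If two points of $\Phi_a\cap\Phi_b$ lie on $a$, then $a'$ is disjoint from $\Phi_b$.
\end{observation}

Given a normal formula $\phi$, we construct a family $\F$ of arcs that has an extension if and only if $\phi$ is satisfiable.
It consists of gadgets, drawn in disjoint rectangular \emph{boxes}, and of links between them.
A \emph{link} is a pair of arcs, its \emph{strands}, that run side by side from one box to another, avoid all other boxes, and cross each other exactly once, outside the boxes.
Its \emph{zone} at one of its two gadgets is the union of the box and the thin closed strip between the strands from their crossing to that box.
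In an extension, the pseudocircles of the two strands have exactly one more common point.
If this point lies in the zone at a gadget, we say that the link \emph{serves} that gadget.
The two zones of a link share only the crossing of the strands, which gives the following.

\begin{observation}\label{obs:link}
In any extension, a link serves at most one of its two gadgets.
\end{observation}

Inside a box all arcs are $x$-monotone, and we describe them by a list of words.
Each word records, from bottom to top, the arcs met by a vertical line, and the line moves from left to right.
A letter that appears or disappears marks an endpoint.
An exchange of two adjacent letters marks a crossing.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=.45cm,y=.55cm,thick]
\draw[gray,thin] (-6,-4) rectangle (6,4);
\draw[blue] (-6,-3) node[left]{$a$} -- (1.5,-3) -- (3.5,1.6);
\draw[blue] (-6,-1) node[left]{$b$} -- (1.6,-1);
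\draw[red] (6,1) node[right]{$c$} -- (-1.6,1);
\draw[red] (6,3) node[right]{$d$} -- (-1.5,3) -- (-3.5,-1.6);
\draw (-5.3,-.4) -- (-4.5,-2.2) -- (-1.1,-2.2) -- (1.1,2.2) -- (4.5,2.2) -- (5.3,.4) node[below]{$s$};
\node at (1.4,0) {$R$};
\node at (2.1,1.6) {$L$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[x=.45cm,y=.32cm,thick]
\draw[gray,thin] (-7,-6.9) rectangle (6,6.9);
\foreach \e/\na/\nb/\nc/\ns in {1/a/b/c/s,-1/A/B/C/S}{
\draw[blue] (-7,-6*\e) node[left]{$\na$} -- (1.5,-6*\e) -- (3.5,-1.4*\e);
\draw[blue] (-7,-4*\e) node[left]{$\nb$} -- (-5,-4*\e) -- (-3.7,1*\e) -- (-2.4,-4*\e) -- (1.6,-4*\e);
\draw[red] (6,-2*\e) node[right]{$\nc$} -- (-1.6,-2*\e);
\draw (-6.3,-3.4*\e) -- (-5.5,-5.2*\e) -- (-1.1,-5.2*\e) -- (1.1,-.8*\e) -- (4.5,-.8*\e) -- (5.3,-2.6*\e);
\node at (5.3,-3.4*\e) {$\ns$};}
\node at (-1.4,0) {$Q$};
\end{tikzpicture}
\caption{A joint (left) and a clause gadget (right).}
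\label{fig:gadgets}
\end{figure}

\paragraph{Joint.}
Our basic gadget connects two links.
The \emph{left link}, with strands $a$ and $b$, enters the box from the left.
The \emph{right link}, with strands $c$ and $d$, enters from the right.
A fifth arc $s$, the \emph{spacer}, lies inside the box.
The joint is given by
\[
ab,\ abs,\ asb,\ asdb,\ asbd,\ asbcd,\ \underline{abscd},\ abcsd,\ acsd,\ casd,\ csd,\ scd,\ cd;
\]
see Figure~\ref{fig:gadgets}.
The underlined word is the \emph{center} of the gadget.
A half-turn maps the joint to itself, exchanging $a$ with $d$ and $b$ with $c$.

\begin{lemma}\label{lem:joint}
In any extension, if the left link does not serve a joint, then $b'$ meets $c$ in two points.
Consequently, at least one of the two links serves the joint.
\end{lemma}
\begin{proof}
Since $s$ crosses $b$ twice, $b'$ avoids $s$ by Observation~\ref{obs:wall}.
Start at the crossing of $a$ and $b$, follow $b$ to its second crossing with $s$, then $s$ to its first crossing with $c$, then $c$ to its crossing with $a$, and return along $a$.
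This simple closed curve bounds a disk $R$ in the zone of the left link.
Exactly one endpoint of $b$ lies in $R$, so $b'$ meets the boundary of $R$.
It cannot do so on $b$ or on $s$.
It cannot do so on $a$ either, as the link does not serve the joint.

Hence $b'$ crosses $c$ between the two crossings of $c$ with $s$.
It therefore has points in the interior of the lens $L$ that $c$ and $s$ enclose in the box.
Both endpoints of $b$ lie outside $L$, so $b'$ meets the boundary of $L$ twice, and both times on $c$.
This proves the first statement.

If the right link does not serve the joint either, then by symmetry $c'$ meets $b$ in two points.
Then $\Phi_b$ and $\Phi_c$ have four common points, a contradiction.
\end{proof}

\paragraph{Variable gadget.}
A variable gadget is a joint with two left links.
Their strands enter in the order $a_1b_1a_2b_2$.
First $b_1$ crosses $a_2$, which gives $a_1a_2b_1b_2$.
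From there on, $a_1$ and $a_2$ run as parallel copies of $a$, and $b_1$ and $b_2$ as parallel copies of $b$.
The left links will represent the positive occurrences of a variable, and the right link its negative occurrence.

\begin{lemma}\label{lem:variable}
In any extension, a variable gadget is served by its right link or by both of its left links.
\end{lemma}
\begin{proof}
Deleting either left link leaves a joint, to which Lemma~\ref{lem:joint} applies.
\end{proof}

\paragraph{Clause gadget.}
A clause gadget connects three links.
The \emph{lower link}, with strands $a,b$, and the \emph{upper link}, with strands $A,B$, enter from the left.
The \emph{right link}, with strands $c,C$, enters from the right.
There are two spacers $s$ and $S$.
The gadget is given by
\begin{gather*}
abBA,\ absSBA,\ asbBSA,\ asBbSA,\ asbBSA,\ asbcCBSA,\\
\underline{abscCSBA},\ abcsSCBA,\ acsSCA,\ casSAC,\ csSC,\ scCS,\ cC;
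\end{gather*}
see again Figure~\ref{fig:gadgets}.
Reflection in a horizontal line exchanges small and capital letters.
The arcs $a,b,c,s$ are in the same position as in a joint.

\begin{lemma}\label{lem:clause}
In any extension, a clause gadget is served by at least one of its three links.
\end{lemma}
\begin{proof}
Suppose that no link serves it.
The proof of the first statement of Lemma~\ref{lem:joint} uses only $a,b,c,s$, so $b'$ meets $c$ twice.
The spacer $s$ also meets $c$ twice.
By Observation~\ref{obs:wall}, $c'$ avoids $b$ and $s$.
Symmetrically, $C'$ avoids $B$ and $S$.

Let $y$ be the second crossing of $b$ and $B$, and let $z$ be the crossing of the strands $c$ and $C$.
Let $u$ be the first crossing of $c$ and $s$, and let $U$ be the first crossing of $C$ and $S$.
Let $\pi$ be the path from $y$ along $b$ to its second crossing with $s$, and then along $s$ to $u$.
Let $\Pi$ be its mirror image, which leads from $y$ to $U$.
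Together with the parts of $c$ from $u$ to $z$ and of $C$ from $U$ to $z$, these paths bound a disk $Q$ in the zone of the right link.
By assumption, $z$ is the only common point of $\Phi_c$ and $\Phi_C$ in $Q$.

Follow $\Phi_c$ from $u$ into $Q$, first along $c$ to its left endpoint and then along $c'$, until it reaches the boundary of $Q$.
This happens because the other endpoint of $c$ lies outside $Q$.
The point reached is not on $\pi$, $c$, or $C$, so it is an interior point $w$ of $\Pi$.
In the same way, $\Phi_C$ contains an arc in $Q$ from $U$ to an interior point $W$ of $\pi$.
The points $W,u,U,w$ appear in this order on the boundary of $Q$.
Thus the two arcs meet in the interior of $Q$, a contradiction.
\end{proof}

\paragraph{Routing through the gadgets.}
We next show that the gadgets impose no further constraints.
In preparation for removing double crossings, we also mark certain terminal subarcs, called \emph{tips}.
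In every gadget, each strand named $b$, $b_i$, $c$, $B$, or $C$ has a tip.
It reaches from the endpoint of the strand to just beyond the nearest crossing, which is a crossing with a spacer.
There is one exception: in a clause gadget, the tip of $b$ reaches back to a point between the two crossings of $b$ and $B$.
The only pairs that cross twice in a box are a strand with a tip and its spacer, and the pair $b,B$.
So within each box the following holds.
\begin{itemize}
\item[(T)] The tips are pairwise disjoint, no arc crosses a tip twice, and any two arcs cross at most once outside the tips.
\end{itemize}

A \emph{routing} of a gadget prolongs each of its arcs to an $x$-monotone curve from the left side of the box to the right side, with all intersections being crossings.
The \emph{base order} of a gadget is the order of its links and spacers at the center.
In a variable gadget it starts with the first and then the second left link.

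\begin{lemma}\label{lem:routing}
In a joint or clause gadget, select one link.
In a variable gadget, select either the right link or both left links.
Then there is a routing with the following properties.
\begin{itemize}
\item[(i)] The two curves of a selected link cross once, and those of an unselected link do not cross. Any other two curves cross zero or two times.
\item[(ii)] On both sides of the box, the two curves of each link are consecutive, and the links and spacers appear in the base order.
\item[(iii)] No curve crosses a tip twice.
\end{itemize}
\end{lemma}
\begin{proof}
To the right of the center, we route $a,b,s,c$ according to one of the lists
\begin{align}
&absc,\ abcs,\ bacs,\ bcas,\ bacs,\ basc; \label{eq:sel}\\
&absc,\ abcs,\ acbs,\ cabs,\ acbs,\ abcs,\ absc. \label{eq:unsel}
\end{align}
We use~\eqref{eq:sel} if the link $a,b$ is selected and~\eqref{eq:unsel} otherwise.
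In both lists the arc $b$ ends at the second word and the arc $a$ at the fourth, and the pairs $sc$ and $ac$ cross twice.
In addition, $ab$ crosses once in~\eqref{eq:sel}, and $bc$ crosses twice in~\eqref{eq:unsel}.
There are no other crossings.

In a joint, $d$ stays on top to the right of the center.
To the left of the center we use the half-turn of~\eqref{eq:sel} or~\eqref{eq:unsel}, according to whether the right link is selected.
Only the pair $bc$ could cross in both halves, and it does not, because one link is selected.
The tips are crossed only by $s$.

In a variable gadget we route the parallel copies as in a joint, and add one crossing at the right end.
If the left links are unselected, it turns $a_1a_2b_1b_2$ into $a_1b_1a_2b_2$ and is the second crossing of $b_1$ and $a_2$.
If they are selected, each $a_i$ crosses each $b_j$ once in~\eqref{eq:sel}, so $b_1$ and $a_2$ have already crossed twice.
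The added crossing then turns $b_1b_2a_1a_2$ into $b_1a_1b_2a_2$ and is the second crossing of $a_1$ and $b_2$.

In a clause gadget, the right half consists of~\eqref{eq:sel} or~\eqref{eq:unsel} for the small letters and of the mirror image of one of these lists for the capital letters.
We describe the left half starting at the center and moving left.
First $s$ crosses $b$ and $S$ crosses $B$, giving $asbcCBSA$, and here the arcs $c$ and $C$ end.
Then the four middle curves follow
\begin{align*}
&bcCB,\ cbCB,\ cCbB,\ cCBb,\ cCbB,\ cbCB,\ bcCB &&\text{if the lower link is selected,}\\
&bcCB,\ bcBC,\ bBcC,\ BbcC,\ bBcC,\ bcBC,\ bcCB &&\text{if the upper link is selected,}\\
&bcCB,\ bCcB,\ CbBc,\ CBbc,\ CbBc,\ bCcB &&\text{if the right link is selected.}
\end{align*}
Finally, $s$ crosses $b$ and $S$ crosses $B$ again.
In this half, $cC$ crosses once if the right link is selected and not at all otherwise.
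Every other pair crosses zero or two times.
Only $bc$ and $BC$ could cross in both halves.
But $bc$ crosses on the left only if the lower link is selected, and on the right only if it is not.
The same holds for $BC$ and the upper link.
The tip of $b$ reaches to the fourth word of each list, and no curve crosses it twice.
The other tips are crossed only by their spacers.

In all three gadgets, (ii) can be read off the final words.
\end{proof}

\paragraph{The reduction.}
A \emph{layout} of a normal formula $\phi$ is a subdivision $H$ of its incidence graph, drawn with its vertices on the boundary of a disk and its edges as straight chords, in which every edge is labeled \emph{north} or \emph{south}.
At a vertex of degree three, one chord lies between the other two, and we call it the \emph{middle} edge.
We require the following.
\begin{itemize}
\item[(L1)] The edges at a vertex of degree two have different labels.
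\item[(L2)] At a clause of degree three, the label of the middle edge differs from the other two.
\item[(L3)] At a variable, the edge of the negative occurrence is not the middle edge, and its label differs from the other two.
\end{itemize}

A layout of linear size always exists.
Put the variables and clauses on one half of the boundary circle.
Along the other half, reserve disjoint intervals for the occurrences, with the negative occurrences last.
All subdivision vertices of an occurrence will lie in its interval.
This fixes the middle edges, and no negative occurrence is the middle one at its variable.
Choose labels at the variables and clauses as required.
Subdivide an occurrence once if the labels at its two ends differ and twice if they agree, and let the labels alternate along the resulting path.

Now fix any layout.
At each vertex, between any two consecutive edges with different labels, add a \emph{spacer chord} that leads to a new point of the circle.
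Spread the ends of the chords at each vertex over a short interval of the circle so that these chords become disjoint.
Perturb the chords so that no three meet in a point.
Then glue a northern and a southern copy of the disk along the circle.
On the resulting sphere, the two copies of each chord form a simple closed curve, which we call a \emph{track}.
Any two tracks are disjoint or cross twice, once in each hemisphere.

Around the interval of each vertex we place a thin box, traversed by the tracks of that vertex in parallel and met by no other track.
Tracks through a common box are disjoint.
Since $H$ has no parallel edges, they have no second box in common.
We put a variable gadget into the box of each variable, a clause gadget into the box of each clause of degree three, and a joint into every other box.
By (L1)--(L3) we can turn or reflect each gadget so that its base order is the order of the tracks, and so that each link enters from the hemisphere named by the label of its edge.
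For each edge of $H$ we draw a link along the half of its track in that hemisphere.

The strands and spacers form the family $\F$.
Strands of different links cross outside the boxes only if the links have no common box, and then at most once.
Hence (T) holds for all of $\F$.
Call an extension of $\F$ \emph{tidy} if every tip meets each pseudocircle other than its own at most once, and not in an end of the tip.

\begin{lemma}\label{lem:correct}
If $\F$ has an extension, then $\phi$ is satisfiable.
If $\phi$ is satisfiable, then $\F$ has a tidy extension.
\end{lemma}
\begin{proof}
Each occurrence of a variable corresponds to a chain of links $e_1,\dots,e_k$ from the variable to the clause, with a joint between consecutive links.

Consider an extension, and call an occurrence \emph{active} if $e_k$ serves the gadget of the clause.
By Lemmas~\ref{lem:joint} and~\ref{lem:clause}, every clause has an active occurrence.
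For such an occurrence, $e_k$ does not serve its other gadget by Observation~\ref{obs:link}.
If $k>1$, that gadget is a joint, and so it is served by $e_{k-1}$.
Continuing along the chain, we find that $e_1$ does not serve the variable gadget.
By Lemma~\ref{lem:variable}, no variable has both a positive and a negative active occurrence.
We can thus make all active occurrences true, and this satisfies $\phi$.

Conversely, take a satisfying assignment and choose one true occurrence in each clause.
Direct the links of the chosen chains towards the clause, and those of all other chains towards the variable.
Every joint and every clause gadget has exactly one incoming link, which we select there.
In a variable gadget we select the links of the false occurrences, which are all incoming.
No link is selected at both of its ends.

Route every gadget by Lemma~\ref{lem:routing}.
By~(ii), we can close all curves along their tracks.
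If a link is selected at one end, its curves have crossed twice, and we close them in parallel.
If it is selected at neither end, we let them cross once in the unused half of the track.
Two curves on different tracks through a common box meet only in that box, where they cross zero or two times by~(i).
Two curves on tracks without a common box cross as often as the tracks do.
So we have an extension, and by~(iii) it is tidy.
\end{proof}

\paragraph{Removing double crossings.}
It remains to replace $\F$ by a simple drawing.
We will delete the tips and force every extension to redraw them.
For this we need a wall made of arcs that cross only once.

Let $a,p,q$ be arcs that pairwise cross exactly once, in three distinct points.
The parts between the crossings form a triangle, and we call the six remaining parts \emph{tails}.
We say that $p$ and $q$ form a \emph{tent} over $a$ if the triangle bounds a closed disk $\Delta$ that contains the two tails starting at $p\cap q$, while the other four tails lie outside.
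This is the smallest obstruction to pseudolinearity~\cite{ABR}.
The next lemma is a forcing argument of the kind used for the non-extendable drawings in~\cite[Section~7]{ARS}; we give a direct proof.

\begin{lemma}\label{lem:tent}
If $p$ and $q$ form a tent over $a$, then in every extension $a'$ is disjoint from $\Delta$.
\end{lemma}
\begin{proof}
Exactly one endpoint of $p$ lies in $\Delta$, so $p'$ meets $q$ or $a$.
Likewise, $q'$ meets $p$ or $a$.
If $p'$ met $q$ and $q'$ met $p$, then $\Phi_p$ and $\Phi_q$ would have three common points.
So we may assume that $p'$ meets $a$.
By Observation~\ref{obs:wall}, $a'$ avoids $p$.
Hence $a'$ can meet the boundary of $\Delta$ only by crossing the side on $q$ in its interior.
It can do so at most once, because $a$ already crosses $q$.
As both endpoints of $a$ lie outside $\Delta$, it does not do so at all.
\end{proof}

\begin{figure}[tb]
\centering
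\begin{tikzpicture}[x=.9cm,y=.6cm,thick]
\fill[gray!20] (3,0)--(3,1)--(8,1)--(8,1.3)--(7.72,1.5)--(8,1.7)--(8,2)--(2.2,2)--(2.2,0)--cycle;
\fill[gray!20] (1.5,0)--(1.5,-1)--(8,-1)--(8,-1.3)--(7.72,-1.5)--(8,-1.7)--(8,-2)--(.7,-2)--(.7,0)--cycle;
\draw (0,0) node[left]{$a$} -- (4,0);
\fill (4,0) circle (1.5pt);
\draw[dashed] (4,0) -- (7,0);
\draw (5,-2.7)--(5,2.7) (6,-2.7)--(6,2.7);
\draw[blue] (3,-.5)--(3,1)--(8,1)--(8,1.3)--(7.3,1.8);
\draw[red] (2.2,-.5)--(2.2,2)--(8,2)--(8,1.7)--(7.3,1.2);
\draw[blue] (1.5,.5)--(1.5,-1)--(8,-1)--(8,-1.3)--(7.3,-1.8);
\draw[red] (.7,.5)--(.7,-2)--(8,-2)--(8,-1.7)--(7.3,-1.2);
\node at (3.5,.6) {$p$};
\node at (3.5,2.4) {$q$};
\node at (4.1,1.5) {$\Delta$};
\end{tikzpicture}
\caption{Two tents force the pseudocircle of $a$ to redraw the deleted part of a tip (dashed).}
\label{fig:guards}
\end{figure}

Consider a tip of an arc $a$, and refer to Figure~\ref{fig:guards}.
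Take a thin rectangle around the tip, in which it runs horizontally from the left side and ends in the interior.
The other arcs meet the rectangle only in vertical segments crossing the tip.
By~(T), the rectangles of different tips can be chosen disjoint.

In the rectangle we place two disjoint narrow L-shaped bands.
Each crosses the tip once, to the left of all vertical segments.
They then run to the right, one above and one below the tip, across all vertical segments and past the end of the tip.
We cut off $a$ after its crossings with the bands and before the first vertical segment.

Next, we replace the boundary of each band by two closed \emph{guard curves} that stay close to it and cross each other exactly twice, once at each end of the band.
Along each long side of the band, one of them is the outer one.
We keep these two outer pieces.
At the far end of the band we prolong both slightly past their crossing, and at the other end we trim both so that they no longer meet.
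The resulting arcs $p$ and $q$ form a tent over the shortened arc $a$.

Doing this for all tips gives a family of arcs $D$.
By~(T), the shortened arcs pairwise cross at most once.
An arc of a tent crosses its partner, the arc $a$, and every arc that crossed the tip, each exactly once, and nothing else.
With the endpoints as vertices, $D$ is therefore a simple drawing of a perfect matching.

\begin{lemma}\label{lem:simple}
If $D$ is pseudocircular, then $\F$ has an extension.
If $\F$ has a tidy extension, then $D$ is pseudocircular.
\end{lemma}
\begin{proof}
Take an extension of $D$ and consider the rectangle of a tip of an arc $a$.
Join the disks of the two tents by a segment $\mu$ to the right of all vertical segments.
The inner sides of the tents, the part of $a$ between them, and $\mu$ bound a corridor.
It contains the new endpoint of $a$ and not the other one.
By Lemma~\ref{lem:tent}, $a'$ can leave the corridor only through $\mu$.
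Prolong $a$ along $a'$ until it first reaches $\mu$.
Each vertical segment separates the start of this prolongation from $\mu$ within the corridor, so it is crossed an odd number of times.
Two pseudocircles cross at most twice, so it is crossed exactly once.

We do this in every rectangle and discard the tents and their pseudocircles.
In each rectangle there remains an arc that enters from the left, crosses each vertical segment once, and then ends.
A homeomorphism supported in the rectangles therefore maps the prolonged arcs to $\F$.
It maps their pseudocircles to an extension of $\F$.

Conversely, take a tidy extension of $\F$.
Choose the rectangles so thin that every other pseudocircle meets the rectangle of a tip in at most one segment, which crosses the tip.
Let the bands cross the tip to the left of all these segments.
These choices change $D$ only by a homeomorphism.
Now extend each arc of a tent to its guard curve.
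A guard curve crosses its partner twice and is disjoint from all other guard curves.
Every old pseudocircle traverses a band at most once, and so crosses each guard curve zero or two times.
This gives an extension of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:correct} and~\ref{lem:simple}, the drawing $D$ is pseudocircular if and only if $\phi$ is satisfiable.
It is obtained from the arrangement of the chords by local replacements of constant size, so it can be computed in polynomial time.
Together with Lemma~\ref{lem:normal}, this is a polynomial-time reduction from \TSAT.
\end{proof}

In the extensions that we construct, no three pseudocircles share a point, and no pseudocircle contains a vertex other than the ends of its edge.
The converse direction assumes neither property, so Theorem~\ref{thm:main} holds whether or not they are required.
Moreover, the number $n$ of edges of $D$ is linear in the size of the formula.
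By the Sparsification Lemma~\cite{IPZ}, the Exponential Time Hypothesis thus excludes a recognition algorithm with running time $2^{o(n)}$.

\section{Recognition with few crossings per edge is still hard}
\label{sec:few}

An edge of $D$ can have many crossings only because links cross each other outside the boxes.
For planar formulas this can be avoided.

\begin{corollary}\label{cor:few}
Deciding whether a simple drawing is pseudocircular is \NP-complete, even for drawings of perfect matchings in which every edge is crossed at most $21$ times.
\end{corollary}
\begin{proof}
By Lichtenstein's theorem~\cite{Lichtenstein}, \TSAT\ is \NP-hard for formulas with a planar incidence graph.
By Lemma~\ref{lem:normal}, we may assume that such a formula $\phi$ is normal.
We construct a layout of $\phi$ in which no two edges with the same label cross.

Take a plane straight-line drawing of the incidence graph.
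Draw a simple closed curve $E$ through all vertices that otherwise meets the edges in polynomially many proper crossings.
For instance, visit the vertices from left to right, return around the drawing, and perturb.
We regard the crossings as subdivision vertices and label each resulting edge by the side of $E$ on which it lies.
Then (L1) holds at all subdivision vertices.
Near the original vertices we modify the picture to obtain the following patterns.
\begin{itemize}
\item At a clause of degree two, the edges leave on different sides of $E$.
\item At a clause of degree three, two edges leave on one side and cross $E$ at once, one just before and one just after the clause. The third edge leaves on the other side.
\item At a variable, the two positive edges leave on one side. The negative edge leaves on the other side and crosses $E$ at once, next to the variable.
\end{itemize}
To do so, draw the pattern, or its mirror image, in a tiny disk around the vertex, so that the cyclic order of the edges is unchanged.
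In an annulus around this disk, reconnect the edges without crossings among them, and do the same for the two ends of $E$.
This adds only a constant number of subdivision vertices.

Place the vertices on a circle in their order along $E$, and draw the edges as chords.
An edge between neighbors on the circle is never a middle edge, so the patterns give (L1)--(L3).
Edges with the same label were drawn without crossings on one side of $E$, so their chords do not cross.

Construct $D$ from this layout.
Outside the boxes, a strand now crosses only the other strand of its link.
Inside a box, each tip adds four crossings to its own arc, and each crossing of an arc with a tip is replaced by four crossings with tents.
The largest count for a strand in one box is attained by $B$ in a clause gadget.
It has one crossing with $S$, one with $b$, four with its own tents, and four with the tents of $b$.
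So a strand has at most $10+1+10=21$ crossings in total.
A spacer has at most three crossings with strands and twelve with tents.
An arc of a tent has at most four crossings.
Lemmas~\ref{lem:correct} and~\ref{lem:simple} hold for every layout, and the statement follows.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We proved that it is \NP-complete to decide whether the edges of a simple drawing extend to an arrangement of pseudocircles, already for matchings with a bounded number of crossings per edge.
Under the usual complexity assumptions, neither the characterization nor the algorithm known for pseudolines carries over to pseudocircles.

The arrangements in our reduction contain many pairs of disjoint pseudocircles, and our graphs are very sparse.
We leave open the complexity of the problem when every two pseudocircles are required to cross, and of recognizing pseudospherical drawings of general graphs.
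It would also be interesting to know whether pseudocircular drawings of complete graphs can be recognized in polynomial time.

\end{document}
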